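\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\Oe}{\mathcal{O}_E}
\newcommand{\AH}{\mathfrak{A}_H}

\title{A short proof of the Hopf-Galois freeness criteria\\
for quartic Galois extensions of $\mathbb{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a non-classical Hopf-Galois structure on a quartic Galois extension
$L/\Q$. Gil-Mu\~noz and Rio characterized the freeness of the ring of integers
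$\OL$ over its associated order $\AH$ by means of generalized Pell equations.
Their proof requires the Hermite normal forms of fourteen $16\times4$ matrices
with parameters. We prove their cyclic and biquadratic criteria, with explicit
generators, by a single argument in which $\AH$ is never computed. It shows
that the generators of $\OL$ are detected by two linear forms and one binary
quadratic form, all of which can be read from an integral basis.
\end{abstract}

\noindent\textbf{\textit{MSC---}} 11R33, 16T05.

\section{Introduction}

Let $L/\Q$ be a finite Galois extension with group $G$. When $G$ is abelian, a
theorem of Leopoldt \cite{leopoldt} says that the ring of integers $\OL$ is
free over the ring of those elements of $\Q[G]$ which preserve it. The group
algebra is only the first example, called classical, of a Hopf-Galois structure
on $L/\Q$. In general, such a structure is a cocommutative $\Q$-Hopf algebra
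$H$ over which $L$ is a module algebra, in such a way that the induced map
$L\otimes_\Q H\to\mathrm{End}_\Q(L)$ is bijective. Each of them has an
associated order
$$\AH=\{h\in H\mid h\OL\subseteq\OL\},$$
and one may ask whether $\OL$ is $\AH$-free. As both have the same $\Z$-rank,
this means that $\OL=\AH\beta$ for some $\beta$, which we call a
\emph{generator}.

The possible $H$ were found by Greither and Pareigis \cite{greitherpareigis}.
Write $\lambda\colon G\to\mathrm{Perm}(G)$ for left translation. Then the
Hopf-Galois structures are the algebras $H=L[N]^G$, where $N$ runs through the
regular subgroups of $\mathrm{Perm}(G)$ normalized by $\lambda(G)$, and $G$ acts
naturally on $L$ and by conjugation on $N$. A term $c\eta$, with $c\in L$ and
$\eta\in N$, acts on $L$ as $c$ times the automorphism $\eta^{-1}(1_G)$. For
abelian $G$, the classical structure is given by $N=\lambda(G)$. In degree four
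there is exactly one non-classical structure for each quadratic subfield of $L$
(see \cite[Theorem 2.5]{byott}).

The freeness problem for these quartic structures was first solved for tame
biquadratic fields by Truman \cite[Proposition 6.1]{truman}, who passed from
local to global freeness by means of id\`eles. Gil-Mu\~noz and Rio
\cite[Theorems 4.3 and 5.9]{gilrio} solved it for all quartic Galois fields, and
theirs is the only proof of the full result that we know of. They distinguish
five cyclic and nine biquadratic cases. In each one they reduce a $16\times4$
matrix with parameters to Hermite normal form, a computation which is omitted
because of its size, and compare the outcome with a $4\times4$ determinant in
the coordinates of $\beta$.

Here we prove the same results by following $\beta$ through the filtration
$\Z\subset\Oe\subset\OL$, where $E$ is the quadratic subfield attached to $H$.
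Section \ref{sectforms} recalls when a lattice of rank two, such as $\OL/\Oe$,
has a single generator. Section \ref{secthopf} contains the main argument. Its
key point is that one explicit operator (Lemma \ref{lemalift}) lifts the
relevant endomorphism of $\OL/\Oe$ to $\AH$, unless $2$ ramifies in $E$ and the
trace $\OL\to\Oe$ is onto, in which case $\OL$ is never free. In Sections
\ref{sectcyclic} and \ref{sectbiquad} we obtain the Pell equations from
$2\times2$ determinants. Besides the description of the Hopf-Galois structures
recalled above, we quote only the standard presentations and integral bases of
quartic Galois fields, which are also the starting point of \cite{gilrio}. No
result proved in \cite{gilrio} or \cite{truman} is used, and neither is
Leopoldt's theorem.

Some of the ingredients have precedents. Testing a generator on each component
of the algebra is a familiar step in Galois module theory (see for instance
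\cite{bleyjohnston}), and the decomposition of $H$ is exploited in
\cite{truman}. The operator of Lemma \ref{lemalift} is a variant of Byott's
algebra generator \cite[Lemma 2.10]{byott}. The three conditions in Theorem
\ref{teomain} correspond to the three factors which appear in each of the
determinants computed in \cite{gilrio}.

\section{Quadratic forms and module structure}\label{sectforms}

Let $M$ be a lattice in a two-dimensional $\Q$-vector space $V$, and let
$\theta$ be a non-scalar endomorphism of $V$ with $\theta M\subseteq M$. Put
$$R=\{r\in\Q+\Q\theta\mid rM\subseteq M\},\qquad
q(v)=\det(v,\theta v)\quad(v\in M),$$
where the determinant is taken in a basis of $M$. Then $q$ is an integral binary
quadratic form, well defined up to sign. Let $\kappa>0$ be the greatest common
divisor of its coefficients, or equivalently of its values. The next lemma
belongs to the classical correspondence between forms and modules (see
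\cite[Chapter 2, Section 7]{borevich}).

\begin{lema}\label{lemaform}
An element $v\in M$ satisfies $Rv=M$ if and only if $|q(v)|=\kappa$. Moreover,
if $\kappa=1$, then $R=\Z+\Z\theta$.
\end{lema}
\begin{proof}
If $(\theta_{ij})$ is the matrix of $\theta$, then
$q=\theta_{21}X^2+(\theta_{22}-\theta_{11})XY-\theta_{12}Y^2$. Hence the matrix
of $\rho=(\theta-\theta_{11})/\kappa$ has coprime integer entries and upper left
entry $0$, so $R=\Z+\Z\rho$. Thus $Rv=M$ if and only if
$\det(v,\rho v)=q(v)/\kappa$ is $\pm1$.
\end{proof}

\section{Non-classical structures on a quartic Galois extension}\label{secthopf}

From now on $L/\Q$ is a quartic Galois extension and $H=L[N]^G$ is a
non-classical Hopf-Galois structure on it. Since $H$ acts faithfully, we regard
it as a subalgebra of $\mathrm{End}_\Q(L)$.

\subsection{The action}

Since $N\neq\lambda(G)$, the $2$-subgroup $N\lambda(G)$ of
$\mathrm{Perm}(G)\cong S_4$ is dihedral of order $8$, and its centre is
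$N\cap\lambda(G)=\{1,\lambda(\tau)\}$ for some $\tau\in G$ of order $2$. The
quadratic subfield \emph{attached} to $H$ is
$E=L^{\langle\tau\rangle}=\Q(\sqrt m)$, where $m$ is square-free. Fix
$\sigma\in G\setminus\langle\tau\rangle$ and consider the operators
$$T=1+\tau,\qquad\Delta=1-\tau,\qquad
\theta\colon\alpha\mapsto\sqrt m\,\sigma(\alpha).$$
They preserve $\OL$ and commute with each other. If $V=\ker T$, then
$L=\Q\oplus\Q\sqrt m\oplus V$, and we write accordingly
$$\alpha=\pi_0(\alpha)+\pi_1(\alpha)\sqrt m+\tfrac12\Delta\alpha,
\qquad\pi_0(\alpha),\pi_1(\alpha)\in\Q.$$

\begin{pro}\label{proaction}
The algebra $H$ consists of the endomorphisms of $L$ which act on $\Q$ and on
$\Q\sqrt m$ by arbitrary rational scalars, and on $V$ by an element of
$\Q+\Q\theta$. The restriction of $\theta$ to $V$ is not scalar.
\end{pro}
\begin{proof}
Write $N=\{1,\lambda(\tau),\eta,\eta'\}$. As $N\lambda(G)$ is not abelian,
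conjugation by $\lambda(\sigma)$ interchanges $\eta$ and $\eta'$. Therefore $1$,
$\lambda(\tau)$, $\eta+\eta'$, $\sqrt m(\eta-\eta')$ is a basis of $H$. By
regularity, $\eta$ and $\eta'$ act as $\sigma$ and $\sigma\tau$ in some order,
so $T$, $\sigma T$, $\Delta$, $\theta\Delta$ is also a basis. Both claims
follow, because $T/2$ and $\Delta/2$ are the projections onto $E$ and $V$.
\end{proof}

\subsection{An element of the associated order}

We record the projections of $\OL$ by setting
$$P=T\OL,\qquad M=\Delta\OL,\qquad\pi_i(\OL)=t_i\Z\quad(t_i>0,\ i=0,1).$$
Here $P$ is an ideal of $\Oe$ containing $2\Oe$, and $M\cong\OL/\Oe$ is a
$\theta$-stable lattice in $V$. Let $R$, $q$ and $\kappa$ be defined from $M$
and $\theta|_V$ as in Section \ref{sectforms}.

\begin{defi}
We say that $H$ is \emph{exceptional} if $m\not\equiv1\pmod4$ and $P=\Oe$.
\end{defi}

\begin{lema}\label{lemalift}
Some $h\in\AH$ agrees with $\theta$ on $V$ if and only if $H$ is not
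exceptional.
\end{lema}
\begin{proof}
Suppose that $H$ is not exceptional. Then $(\sqrt m-m)P\subseteq2\Oe$. This is
clear if $m\equiv1\pmod4$. Otherwise $2\Oe=\mathfrak p^2$ with
$\Oe/\mathfrak p=\mathbb F_2$, and $\mathfrak p$ contains both $P$ and
$\sqrt m-m=\sqrt m(1-\sqrt m)$. Consequently the operator
$$h=\theta-\frac{\sqrt m-m}{2}\,T\sigma$$
preserves $\OL$. It acts as $m\sigma$ on $E$ and as $\theta$ on $V$, so
$h\in\AH$ by Proposition \ref{proaction}.

Conversely, suppose that $h\in\AH$ agrees with $\theta$ on $V$ and that $P=\Oe$.
Take $\alpha\in\OL$ with $T\alpha=1$. Then $\alpha-\frac12\in V$, so
$(\theta-h)\alpha=\frac12(\sqrt m-h(1))$. This is an algebraic integer and
$h(1)\in\Q$, whence $m\equiv1\pmod4$.
\end{proof}

\subsection{Freeness over the associated order}

\begin{teo}\label{teomain}
If $H$ is exceptional, then $\OL$ is not $\AH$-free. Suppose instead that $H$ is
not exceptional, and that $\kappa=1$ or $P=2\Oe$. Then $\beta\in\OL$ is a
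generator if and only if
\begin{equation}\label{conditions}
|\pi_0(\beta)|=t_0,\qquad|\pi_1(\beta)|=t_1,\qquad|q(\Delta\beta)|=\kappa.
\end{equation}
\end{teo}

We will see in Sections \ref{sectcyclic} and \ref{sectbiquad} that every
non-exceptional $H$ satisfies $\kappa=1$ or $P=2\Oe$.

\begin{proof}
Let $H$ be arbitrary, let $\beta$ be a generator and put $v=\Delta\beta$. The
scalars by which an element of $\AH$ acts on $\Q$ and $\Q\sqrt m$ preserve
$t_0\Z$ and $t_1\Z$ respectively, so they are integers. Projecting
$\OL=\AH\beta$, we get $t_i\Z=\pi_i(\beta)\Z$ and $M=\AH v\subseteq Rv$. By Lemma
\ref{lemaform}, this gives \eqref{conditions}. Moreover, $\theta v=hv$ for some
$h\in\AH$. On $V$, both $\theta$ and $h$ commute with $\AH$, so they agree on
$\AH v=M$. By Lemma \ref{lemalift}, $H$ is not exceptional.

Now let $H$ be as in the second assertion and let $\beta\in\OL$ satisfy
\eqref{conditions}. We show that $\AH\beta$ covers each step of the filtration
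$\Z\subset\Oe\subset\OL$.

\begin{itemize}
\item[1.] \emph{$\AH\beta$ contains $\Z$.} The operator
$\alpha\mapsto\pi_0(\alpha)/t_0$ lies in $\AH$ and sends $\beta$ to $\pm1$.

\item[2.] \emph{$\AH\beta$ contains $\Oe$.} Put $T'=T/2$ if $P=2\Oe$, and $T'=T$
otherwise. Then $T'\in\AH$ and $\Oe=\Z+T'\OL$. In the second case this holds
because $\Z+2\Oe$ has index $2$ in $\Oe$ and does not contain $P$: if it did,
the ideal $P\supsetneq2\Oe$ would contain an odd integer and so be all of $\Oe$.
Since $\pi_1T'$ is a multiple of $\pi_1$ and $|\pi_1(\beta)|=t_1$, the number
$\pi_1(T'\beta)$ generates $\pi_1(T'\OL)=\pi_1(\Oe)$. Hence
$\Oe=\Z+\Z\,T'\beta$.

\item[3.] \emph{$\AH\beta$ maps onto $M\cong\OL/\Oe$.} We have $R\Delta\beta=M$
by Lemma \ref{lemaform}, so it suffices to extend each $r\in R$ to an element of
$\AH$. If $\kappa=1$, then $R=\Z+\Z\theta$ and Lemma \ref{lemalift} applies. If
$P=2\Oe$, then $\Delta/2=1-T/2$ preserves $\OL$, that is,
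$\frac12M\subseteq\OL$, and $r\Delta/2$ is the required extension.\qedhere
\end{itemize}
\end{proof}

\section{Cyclic quartic extensions of $\Q$}\label{sectcyclic}

\subsection{Integral bases and the quadratic form}

Every cyclic quartic field can be written as $L=\Q(z)$ with
$z=\sqrt{a(d+b\sqrt d)}$, where $a$ is an odd square-free integer, $b$ and $c$
are positive integers, and $d=b^2+c^2$ is square-free and prime to $a$ (see
\cite{hardyetal,hudsonwilliams}). In this case $m=d$. Let
$w=\sqrt{a(d-b\sqrt d)}$, with the sign such that $zw=ac\sqrt d$. Modulo $\Oe$,
the five integral bases given in \cite{hudsonwilliams} take three shapes.

\begin{teo}[Hudson and Williams]
We have $\OL=\Oe\oplus\Z\gamma_3\oplus\Z\gamma_4$, where:
\begin{itemize}
\item[I.] If $b$ is odd, $\gamma_3=z$ and $\gamma_4=w$.
\item[II.] If $b$ is even and $a+b\equiv3\pmod4$, $\gamma_3=\frac{z+w}2$ and
$\gamma_4=\frac{z-w}2$.
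\item[III.] If $b$ is even and $a+b\equiv1\pmod4$,
$\gamma_3=\frac{\varepsilon+\sqrt d+z+w}4$ and
$\gamma_4=\frac{-\varepsilon+\sqrt d+z-w}4$, where $\varepsilon=\pm1$ and
$\varepsilon\equiv ac\pmod4$.
\end{itemize}
\end{teo}

Choose $\sigma$ with $\sigma z=w$, so that $\sigma w=-z$. From
$\sqrt d\,z=bz+cw$ and $\sqrt d\,w=cz-bw$ we get
$$\theta z=cz-bw,\qquad\theta w=-bz-cw.$$
The basis $(\Delta\gamma_3,\Delta\gamma_4)$ of $M$ is a rational multiple of
$(z,w)$ if $b$ is odd, and of $(z+w,z-w)$ if $b$ is even. The matrix of $\theta$
in it is, respectively,
$$\begin{pmatrix}c&-b\\-b&-c\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}-b&c\\c&b\end{pmatrix}.$$
Put $(b_0,c_0)=(b,c)$ if $b$ is odd and $(b_0,c_0)=(c,b)$ otherwise. In both
cases,
\begin{equation}\label{formcyclic}
q=\pm F,\qquad\text{where }F(X,Y)=b_0X^2+2c_0XY-b_0Y^2.
\end{equation}
Since $d$ is square-free, $b_0$ is odd and prime to $c_0$, so $\kappa=1$.

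\subsection{Characterization of the freeness}

The following is \cite[Theorem 4.3]{gilrio}, where $b_0,c_0$ are renamed $b,c$.

\begin{teo}\label{teocyclic}
For the non-classical Hopf-Galois structure $H$ on a cyclic quartic extension
$L/\Q$, these conditions are equivalent:
\begin{itemize}
\item[1.] $\OL$ is $\AH$-free.
\item[2.] The form $F=[b_0,2c_0,-b_0]$ represents $1$.
\item[3.] There are $x,y\in\Z$ with $x^2-dy^2=b_0$ and $b_0\mid x-c_0y$.
\end{itemize}
Given such $x$ and $y$, put $x'=(x-c_0y)/b_0$. Then a generator is
$$\beta=\begin{cases}
1+\sqrt d+x'\gamma_3+y\gamma_4&\text{in Case I with $d$ even},\\[.5ex]
\frac12(1+\sqrt d)+x'\gamma_3+y\gamma_4&\text{in Cases I and II with $d$ odd},\\[.5ex]
\frac14\bigl((-1)^y\varepsilon+\sqrt d+x'(z+w)+y(z-w)\bigr)&\text{in Case III}.
\end{cases}$$
\end{teo}
\begin{proof}
Note that $d\equiv1\pmod4$ whenever $d$ is odd, in particular in Case III. In
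Cases I and II we have $\gamma_3,\gamma_4\in V$, so $P=2\Oe$. Thus $H$ is never
exceptional and Theorem \ref{teomain} applies. If $\OL$ is free, then $F$
represents $1$ or $-1$ by \eqref{formcyclic}, and hence both, as
$F(Y,-X)=-F(X,Y)$. So 1 implies 2. The identity
$b_0F(X,Y)=(b_0X+c_0Y)^2-dY^2$ shows that 2 and 3 are equivalent.

Assume 3. Then $F(x',y)=1$, so $x'+y$ is odd. We have
$\beta-x'\gamma_3-y\gamma_4\in\Oe$, since in Case III this difference is
$$\frac{1-x'-y}{2}\cdot\frac{\varepsilon+\sqrt d}{2}
+\varepsilon\,\frac{(-1)^y-1+2y}{4}.$$
Hence $\beta\in\OL$ and $|q(\Delta\beta)|=1$. In the three lines defining
$\beta$, the integral basis gives $t_0=t_1=1$, $\frac12$ and $\frac14$
respectively. Therefore \eqref{conditions} holds and $\beta$ is a generator.
\end{proof}

\begin{rmk}\normalfont
These are the generators tabulated in \cite[Theorem 4.3]{gilrio}, except that in
the last row of that table $x'$ and $y$ should be interchanged in the first two
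entries as well as in the last two. As printed, the row gives
$4\pi_1(\beta)=2(y-x')+1$, which equals $7$ for $(a,b,c)=(3,2,1)$ and
$(x,y)=(9,4)$.
\end{rmk}

\section{Biquadratic extensions of $\Q$}\label{sectbiquad}

Let $L=\Q(\sqrt m,\sqrt n)$ with $m,n$ square-free, and let $H$ be the structure
attached to $E=\Q(\sqrt m)$. No congruence is imposed on $m$, so $H$ may be any
of the three non-classical structures. Put $d=\gcd(m,n)$, $k=mn/d^2$ and
$\sqrt k=\sqrt m\sqrt n/d$. Then $V=\Q\sqrt n\oplus\Q\sqrt k$. We also set
$$Q(u,y)=du^2+\frac md\,y^2,\qquad
\delta=\begin{cases}4&\text{if }m\equiv3\pmod4,\\2&\text{otherwise}.\end{cases}$$
Interchanging $n$ and $k$ replaces $d$ by $|m|/d$. Hence $|Q(u,y)|$, regarded as
a function of $u\sqrt n+y\sqrt k$, depends neither on the order of $n$ and $k$
nor on the signs of their square roots.

\subsection{Integral bases and the quadratic form}

We list the integral bases of \cite{williams} (see also the exercises of
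\cite[Chapter 2]{marcus}) according to the role played by $m$.

\begin{pro}\label{probasis}
Up to the order of $n$ and $k$, one of the following cases occurs, and
$\OL=\Oe\oplus\Z\gamma_3\oplus\Z\gamma_4$.
\normalfont
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c||c|c|}\hline
Case&$(m,n,k)$ mod $4$&$\gamma_3$&$\gamma_4$&$P$&$(t_0,t_1)$\\\hline
I&$(1,1,1)$&$\frac{1+\sqrt n}2$&$\frac{(1+\sqrt m)(1+\sqrt k)}4$
 &$\Oe$&$(\frac14,\frac14)$\\\hline
II&$(1,2,2)$, $(1,3,3)$&$\sqrt n$&$\frac{\sqrt n+\sqrt k}2$
 &$2\Oe$&$(\frac12,\frac12)$\\\hline
III&$(3,2,2)$&$\sqrt n$&$\frac{\sqrt n+\sqrt k}2$
 &$2\Oe$&$(1,1)$\\\hline
IV&$(2,3,2)$&$\sqrt n$&$\frac{\sqrt m+\sqrt k}2$
 &$2\Z+\Z\sqrt m$&$(1,\frac12)$\\\hline
V&$(2,1,2)$, $(3,1,3)$&$\frac{1+\sqrt n}2$&$\frac{\sqrt m+\sqrt k}2$
 &$\Oe$&$(\frac12,\frac12)$\\\hline
\end{tabular}
\end{center}
\end{pro}

The last two columns are obtained by applying $T$, $\pi_0$ and $\pi_1$ to the
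basis. They show that $H$ is exceptional precisely in Case V.

\begin{lema}\label{lemabiquad}
Put $s=\frac12$ in Case I and $s=1$ in Cases II, III and IV. Then
$$M=\{s(u\sqrt n+y\sqrt k)\mid u,y\in\Z,\ Q(u,y)\text{ even}\},\qquad
q=\pm\tfrac12Q(u,y),\qquad\kappa=\tfrac12\delta.$$
\end{lema}
\begin{proof}
In the basis $(s\sqrt n,s\sqrt k)$, the elements $\Delta\gamma_3,\Delta\gamma_4$
have coordinates $(2,0),(\frac md,1)$ in Case I, $(2,0),(1,1)$ in Cases II and
III, and $(2,0),(0,1)$ in Case IV. So $M$ is the sublattice of index $2$ defined
by $u\equiv y\pmod2$ if $m$ is odd, and by $u\equiv0\pmod2$ if $m$ is even. As
$d$ is odd, both conditions say that $Q(u,y)$ is even.

Choose $\sigma$ fixing $\sqrt n$. Then $\theta\sqrt n=d\sqrt k$ and
$\theta\sqrt k=-\frac md\sqrt n$. Hence $\det(v,\theta v)$ equals $Q(u,y)$ in the
basis $(s\sqrt n,s\sqrt k)$, and $\pm\frac12Q(u,y)$ in a basis of $M$.

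The values of $Q$ with $u,y$ even have greatest common divisor
$\gcd(4d,4\frac md)=4$. At the other points of $M$ we have
$Q\equiv d+\frac md\equiv d(1+m)\pmod4$ if $m$ is odd, and $Q\equiv2\pmod4$ if
$m$ is even. Thus the values of $Q$ on $M$ have greatest common divisor
$\delta$.
\end{proof}

\subsection{Characterization of the freeness}

\begin{teo}\label{teobiquad}
If $m\not\equiv1\pmod4$ and one of $n,k$ is $1$ modulo $4$, then $\OL$ is not
$\AH$-free. Otherwise, $\OL$ is $\AH$-free if and only if there are $x,y\in\Z$
with
$$x^2+my^2=\pm\delta d.$$
Given such $x$ and $y$, put $\xi=\frac xd\sqrt n+y\sqrt k$. Then a generator is
$$\beta=\begin{cases}
\frac14(\varepsilon+\sqrt m+\xi)
 &\text{in Case I, where $\varepsilon=\pm1$ and }\varepsilon\equiv xy\pmod4,\\[.5ex]
\frac12(1+\sqrt m+\xi)&\text{in Case II},\\[.5ex]
1+\sqrt m+\frac12\xi&\text{in Case III},\\[.5ex]
1+\frac12(\sqrt m+\xi)&\text{in Case IV}.
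\end{cases}$$
\end{teo}
\begin{proof}
Since $d$ is square-free and divides $m$, any solution has $x=du$ with $u\in\Z$,
and the equation is equivalent to $|Q(u,y)|=\delta$. We may therefore order $n$
and $k$ as in Proposition \ref{probasis}.

The first assertion concerns Case V, where $H$ is exceptional, so it follows
from Theorem \ref{teomain}. In the remaining cases $\kappa=1$ by Lemma
\ref{lemabiquad}, except in Case III, where $P=2\Oe$. Hence the generators are
characterized by \eqref{conditions}. If there is one, the last of these
conditions provides a solution of $|Q(u,y)|=\delta$.

Conversely, given a solution, the table and Lemma \ref{lemabiquad} show that
$\beta$ satisfies \eqref{conditions}, since $\Delta\beta=s\xi$. It remains to
see that $\beta\in\OL$. In Cases II and III this holds because
$u\equiv y\pmod2$, and in Case IV because $Q(u,y)\equiv2\pmod4$ forces $u$ to be
even and $y$ to be odd. In Case I the same congruence forces $u$, $x$ and $y$ to
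be odd, so $y\equiv\varepsilon x\pmod4$ and
\[\beta=\frac{\varepsilon+\sqrt m}2\cdot\frac{1+\varepsilon u\sqrt n}2
+\frac{y-\varepsilon x}4\sqrt k\in\OL.\qedhere\]
\end{proof}

\subsection{Summary of results}

Let $H_1$, $H_2$, $H_3$ be the structures attached to $\Q(\sqrt m)$,
$\Q(\sqrt n)$, $\Q(\sqrt k)$. Applying Theorem \ref{teobiquad} to the pairs
$(m,n)$, $(n,m)$ and $(k,n)$, and noting that $\gcd(k,n)=|n|/d$, we obtain
\cite[Theorem 5.9]{gilrio}.

\begin{coro}
In the table below, wherever an equation appears, $\OL$ is
$\mathfrak A_{H_i}$-free exactly when it has an integer solution for some choice
of the sign. In the other two entries $\OL$ is never $\mathfrak A_{H_i}$-free.
\normalfont
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
$m$ mod $4$&$n$ mod $4$&$H_1$&$H_2$&$H_3$\\\hline
$1$&$1$&$x^2+my^2=\pm2d$&$x^2+ny^2=\pm2d$&$x^2+ky^2=\pm2\frac nd$\\\hline
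$1$&$2$ or $3$&$x^2+my^2=\pm2d$&not free&not free\\\hline
$3$&$2$&$x^2+my^2=\pm4d$&$x^2+ny^2=\pm2d$&$x^2+ky^2=\pm2\frac nd$\\\hline
\end{tabular}
\end{center}
\end{coro}

Theorems \ref{teocyclic} and \ref{teobiquad} can also be read as one statement:
for any non-classical Hopf-Galois structure $H$ on a quartic Galois extension
$L/\Q$, the ring $\OL$ is $\AH$-free if and only if $H$ is not exceptional and
the primitive form $q/\kappa$ represents $1$ or $-1$.

\end{document}
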